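\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\N{\mathbb{N}}
\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\CG{\mathcal{CG}}
\def\LL{\mathcal{L}}

\begin{document}

\title[Greedy classes of Markushevich bases]{Greedy classes and approximation spaces of arbitrary Markushevich bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the bounded Markushevich bases of quasi-Banach spaces for which the greedy algorithm attains a prescribed rate of best $m$-term approximation, in the sense that the greedy class $\G^w_q$ and the approximation space $\A^w_q$ are the same set. No form of unconditionality is assumed. Equality holds if and only if $\A^w_q$ is the weighted Lorentz space associated with the basis, and if and only if the basis satisfies a Bernstein inequality that does not involve $q$. In Banach spaces, the Chebyshev greedy algorithm and its weak versions lead to the same bases. For the rates $m^{-\alpha}$, equality holds exactly when $\alpha$ exceeds a critical exponent, and each value in $[0,\infty]$ is the critical exponent of a Schauder basis of $\ell_1$. We also characterize the bases whose greedy classes are linear spaces. Among Schauder bases, these are the superdemocratic ones.
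\end{abstract}

\maketitle

\section{Introduction.}\label{sec:intro}

Throughout, $X$ is an infinite dimensional real or complex quasi-Banach space. The properties we study are stable under renorming, so by the Aoki--Rolewicz theorem we assume that $\|x+y\|^p\le\|x\|^p+\|y\|^p$ for a fixed $0<p\le 1$. By a \emph{basis} we mean a bounded Markushevich basis: a bounded sequence $(x_i)_i$ with dense linear span, having a bounded sequence of biorthogonal functionals $(x_i')_i$ that separates the points of $X$. The coefficients of each $x\in X$ then tend to zero. We write $(x^*(n))_n$ for the nonincreasing rearrangement of $(|x_i'(x)|)_i$, and we put $\|x\|_\infty=x^*(1)$ and $\supp(x)=\{i\colon x_i'(x)\ne0\}$.

For $E\subseteq\N$, the linear span of $\{x_i\colon i\in E\}$ is denoted by $\Sigma(E)$, and if $E$ is finite, $P_E(x)=\sum_{i\in E}x_i'(x)x_i$. We set $\Sigma=\Sigma(\N)$, and $\Sigma_m$ consists of the vectors with at most $m$ nonzero coefficients. The error of best $m$-term approximation is
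$$
\sigma_m(x)=\inf\{\|x-y\|\colon y\in\Sigma_m\},\qquad m\ge0.
$$

The Thresholding Greedy Algorithm, studied for general bases by Konyagin and Temlyakov \cite{KT}, approximates $x$ by keeping $m$ of its largest coefficients. Its Chebyshev version, due to Dilworth, Kalton and Kutzarova \cite{DKK}, selects the same indices and then optimizes the coefficients. Both algorithms have weak forms, in which the selection is relaxed (see \cite{KT2}).

\begin{definition}
Let $0<\tau\le1$. A finite set $W\subseteq\N$ is \emph{$\tau$-greedy} for $x$ if $|x_i'(x)|\ge\tau|x_j'(x)|$ whenever $i\in W$ and $j\notin W$. For $\tau=1$ we just call it \emph{greedy}. Letting $W$ run over the $\tau$-greedy sets for $x$ of cardinality $m$, we define
$$
\gamma^\tau_m(x)=\sup_W\|x-P_W(x)\|,\qquad \vartheta_m^\tau(x)=\inf_W\dist(x,\Sigma(W)),\qquad \gamma_m(x)=\gamma^1_m(x).
$$
\end{definition}

Thus $\gamma_m^\tau$ is the error of the worst weak thresholding approximation, $\vartheta^\tau_m$ is that of the best weak Chebyshev approximation, and $\sigma_m\le\vartheta^\tau_m\le\gamma_m\le\gamma_m^\tau$.

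A basis is \emph{greedy} if $\gamma_m(x)\le C\sigma_m(x)$ for some $C$ and all $x$ and $m$. This forces it to be unconditional \cite{KT}. A weaker requirement is that $\gamma_m(x)$ decay at a given rate whenever $\sigma_m(x)$ does. To measure rates we use \emph{weights}, by which we mean positive nondecreasing sequences $w$ for which there are $a,b,C>0$ such that
\begin{equation}\label{eq:weight}
C^{-1}(N/n)^a\le \frac{w(N)}{w(n)}\le C(N/n)^b,\qquad n\le N.
\end{equation}
These are the doubling weights with positive lower dilation index considered in \cite{BCH}. For $0<q\le\infty$ and a nonnegative sequence $(t_m)_{m\ge1}$, let
$$
\|(t_m)\|_{w,q}=\Big(\sum_{m=1}^\infty \frac{(w(m)t_m)^q}{m}\Big)^{1/q},
$$
which is to be read as $\sup_m w(m)t_m$ if $q=\infty$.

\begin{definition}
The \emph{approximation space} $\A^w_q$ is the set of $x\in X$ for which
$$
\|x\|_{\A}=\|x\|+\|(\sigma_m(x))\|_{w,q}<\infty.
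$$
Replacing $\sigma_m$ with $\gamma_m$, $\gamma_m^\tau$ and $\vartheta_m^\tau$, we get the \emph{greedy class} $\G^w_q$ and the classes $\G^w_q(\tau)$ and $\CG^w_q(\tau)$, with functionals $\|\cdot\|_\G$, $\|\cdot\|_{\G(\tau)}$ and $\|\cdot\|_{\CG(\tau)}$. When $w(m)=m^\alpha$, we write $\A^\alpha_q$ and $\G^\alpha_q$.
\end{definition}

The set $\A^w_q$ is always a linear space. The Chebyshev-greedy class of \cite{BCH}, which is defined with a supremum over greedy sets, lies between $\G^w_q$ and $\CG^w_q(\tau)$.

Greedy classes go back to Gribonval and Nielsen \cite{GN}. Garrig\'os, Hern\'andez and de Natividade \cite{GHN} showed that they need not be linear spaces, and considered the problem of whether the equality $\G^\alpha_q=\A^\alpha_q$ singles out the greedy bases among the unconditional ones. As Wojtaszczyk recounts in \cite[Section 3]{W}, the difficulty of that problem led them to replace the equality of sets with the inequality $\|x\|_\G\le C\|x\|_\A$. An unconditional basis of a Banach space satisfies this inequality if and only if it is greedy. This is \cite[Theorem 3.1]{W}, which completes work of Cabrelli, Garrig\'os, Hern\'andez and Molter.

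Bern\'a, Chu and Hern\'andez \cite[Theorems 1.3 and 1.4]{BCH} extended that theorem to general weights and quasi-Banach spaces. They also obtained a Chebyshev counterpart for quasi-greedy Schauder bases satisfying a further condition, called Property (W). Later, Berasategui, Bern\'a and Garc\'ia \cite{BBG} treated a class of bases that contains the almost greedy ones. For that class, they described $\A^w_q$ by means of weighted Lorentz spaces and determined when it agrees with the greedy and the Chebyshev-greedy classes.

Our purpose is to answer two questions for all bases: when is $\G^w_q$ equal to $\A^w_q$ as a set, and when is it a linear space? The first is answered by Theorem~\ref{thm:main}, which in Banach spaces also covers the Chebyshev algorithms. In contrast with the unconditional case, the answer depends on the rate $w$, although it never depends on $q$. The second is answered by Theorem~\ref{thm:linear}, and here the answer does not depend on $w$.

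In Section~\ref{sec:lorentz} we introduce the Lorentz space and the Bernstein inequality that appear in these theorems. Section~\ref{sec:estimates} contains the main step, in which an inclusion between classes is turned into an estimate for coefficients. Section~\ref{sec:main} deals with the first question and with examples, and Section~\ref{sec:linear} with the second.

We write $s\lesssim t$ if $s\le Ct$, where $C$ may depend on the basis and on $p,q,w,\tau$, and $s\approx t$ if $s\lesssim t\lesssim s$. When a proof has an auxiliary parameter, the implicit constants do not depend on it until it has been fixed. The letters $a$ and $b$ always denote the exponents in \eqref{eq:weight}.

\section{Lorentz spaces and Bernstein inequalities.}\label{sec:lorentz}

This section compares our classes with a space defined only by the size of the coefficients. The use of Jackson and Bernstein inequalities for this purpose is classical (see \cite[Chapter 7]{DL}, \cite{GN} and \cite{GHN}). Lemma~\ref{lem:jackson} and the implication (ii)$\Rightarrow$(iii) of Proposition~\ref{prop:bernstein} follow that scheme.

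The \emph{fundamental function} of the basis is
$$
\varphi(m)=\sup\{\|y\|\colon y\in\Sigma_m,\ \|y\|_\infty\le1\}.
$$
It is nondecreasing, and $\varphi(Km)\le K^{1/p}\varphi(m)$ for $K\in\N$. By \cite[Corollary 2.3]{AABW}, an equivalent function is obtained if the nonzero coefficients of $y$ are required to have modulus one. Thus the basis is \emph{superdemocratic} in the usual sense if and only if $\varphi(|E|)\lesssim\|\sum_{i\in E}\varepsilon_ix_i\|$ for all finite sets $E$ and all scalars $\varepsilon_i$ of modulus one.

\begin{definition}
For $k\ge0$, set $w_k=w(2^k)$ and $d_k(x)=\varphi(2^k)x^*(2^k)$. The \emph{Lorentz space} $\LL^w_q$ is the set of $x\in X$ for which
$$
\|x\|_\LL=\|(w_kd_k(x))_{k\ge0}\|_{\ell_q}<\infty.
$$
\end{definition}

Since $w$ and $\varphi$ are doubling, $\LL^w_q$ is a linear space and $\|x\|_\LL\approx\|(\varphi(m)x^*(m))\|_{w,q}$. From \eqref{eq:weight} and the monotonicity of $(\sigma_m(x))_m$ we also get
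\begin{equation}\label{eq:dyadic}
\|\mathbf 1_{\{1,\dots,N\}}\|_{w,q}\approx w(N)\qquad\text{and}\qquad \|x\|_\A\approx\|(w_k\sigma_{2^k-1}(x))_{k\ge0}\|_{\ell_q}.
\end{equation}
As $\ell_{q/p}$ is $\min\{1,q/p\}$-normed, any two nonnegative sequences $h$ and $t$ satisfy
\begin{equation}\label{eq:hardy}
\Big\|\Big(\big(\sum_{j\ge0}(h_jt_{k+j})^p\big)^{1/p}\Big)_{k\ge0}\Big\|_{\ell_q}\le\|h\|_{\ell_{\min\{p,q\}}}\|t\|_{\ell_q}.
\end{equation}

For each $x\in X$ we fix an enumeration of $\supp(x)$ along which $|x_i'(x)|$ does not increase. We let $G_m(x)$ be the projection of $x$ on the first $m$ indices, or on all of them if there are fewer than $m$. The blocks
$$
\Delta_k(x)=G_{2^{k+1}-1}(x)-G_{2^k-1}(x),\qquad k\ge0,
$$
belong to $\Sigma_{2^k}$ and satisfy $\|\Delta_k(x)\|\le d_k(x)$.

\begin{lemma}\label{lem:jackson}
For every $0<\tau\le1$ and $x\in X$,
\begin{equation}\label{eq:chain}
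\|x\|_\A\le\|x\|_{\CG(\tau)}\le\|x\|_\G\le\|x\|_{\G(\tau)}\lesssim\|x\|_\LL.
\end{equation}
\end{lemma}

\begin{proof}
Only the last inequality needs a proof. Let $x\in\LL^w_q$, so that $\sum_jd_j(x)^p<\infty$. Let $2^k\le m<2^{k+1}$, let $W$ be a $\tau$-greedy set for $x$ with $|W|=m$, and put $y=x-P_W(x)$. Then $y^*\le x^*$ and $\|y\|_\infty\le\tau^{-1}x^*(2^k)$. The series $G_{2^k-1}(y)+\sum_{j\ge k}\Delta_j(y)$ converges, and its sum is $y$ because it has the same coefficients. Hence
$$
\gamma_m^\tau(x)^p\le2\tau^{-p}\sum_{j\ge0}d_{k+j}(x)^p.
$$
Likewise, $\|x\|^p\le\sum_jd_j(x)^p$. Since $w_k\lesssim2^{-aj}w_{k+j}$, the result follows from \eqref{eq:hardy}.
\end{proof}

\begin{definition}
The basis satisfies the \emph{$w$-Bernstein inequality} if there are $C,\delta>0$ such that
\begin{equation}\label{eq:bernstein}
w(n)\varphi(n)y^*(n)\le C(n/N)^\delta w(N)\|y\|\qquad\text{for all }n\le N\text{ and }y\in\Sigma_N.
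\end{equation}
\end{definition}

The next result shows that the gain $(n/N)^\delta$ is necessary, and not only sufficient, for the reverse of \eqref{eq:chain}. This self-improvement is akin to Shneiberg's theorem on the stability of isomorphisms in interpolation scales \cite{S}. We prove it directly by inserting a slowly varying exponential weight, as in the Combes--Thomas argument \cite{CT}.

\begin{proposition}\label{prop:bernstein}
The following conditions are equivalent.
\begin{enumerate}[\upshape (i)]
\item There is $n_0$ such that $\|x\|_\LL\lesssim\|x\|_\A$ for $x\in\Sigma(\N_{>n_0})$.
\item The basis satisfies the $w$-Bernstein inequality.
\item $\|x\|_\LL\lesssim\|x\|_\A$ for $x\in X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (iii) implies (i). Assume (i), and let $R=\mathrm{Id}-P_{\{1,\dots,n_0\}}$. Since $R(\Sigma_m)\subseteq\Sigma_m$, we have $\|Rx\|_\A\le\|R\|\|x\|_\A$. Since $x^*(n+n_0)\le(Rx)^*(n)$, we have $\|x\|_\LL\lesssim\|x\|+\|Rx\|_\LL$. So the inequality in (i) holds on all of $\Sigma$.

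Take $y\in\Sigma_N$ with $2^s\le N<2^{s+1}$. For a parameter $1<\lambda\le2^{a/2}$, define
$$
x=\sum_{k=0}^s\lambda^{s-k}\Delta_k(y).
$$
The multipliers decrease with $k$, so $d_k(x)=\lambda^{s-k}d_k(y)$. For $0\le l\le s$,
$$
x-\sum_{k<l}(\lambda^{s-k}-\lambda^{s-l})\Delta_k(y)=\lambda^{s-l}y+\sum_{k>l}(\lambda^{s-k}-\lambda^{s-l})\Delta_k(y),
$$
and the sum on the left belongs to $\Sigma_{2^l-1}$. Therefore
$$
\sigma_{2^l-1}(x)^p\le(\lambda^{s-l}\|y\|)^p+\sum_{j\ge1}\big((\lambda^j-1)d_{l+j}(x)\big)^p.
$$
Also, $\sigma_{2^l-1}(x)=0$ for $l>s$, and $w_l\lambda^{s-l}\lesssim2^{-a(s-l)/2}w_s$ for $l\le s$. By \eqref{eq:dyadic} and \eqref{eq:hardy},
$$
\|x\|_\LL\lesssim\|x\|_\A\lesssim w_s\|y\|+\big\|\big((\lambda^j-1)2^{-aj}\big)_j\big\|_{\ell_{\min\{p,q\}}}\|x\|_\LL.
$$
The factor in front of the last $\|x\|_\LL$ tends to $0$ as $\lambda\to1$. Hence we can fix $\lambda>1$, independently of $y$ and $N$, so that $\|x\|_\LL\lesssim w_s\|y\|$. Then $w_kd_k(y)\lesssim\lambda^{k-s}w_s\|y\|$ for $k\le s$, which gives \eqref{eq:bernstein} with $\delta=\log_2\lambda$.

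Now assume (ii), and let $0\ne x\in\A^w_q$. The numbers $\rho_l=\sigma_{2^l-1}(x)+2^{-l}w_l^{-1}\|x\|$ decrease to zero, and $\|(w_l\rho_l)_l\|_{\ell_q}\lesssim\|x\|_\A$. Choose $z_l\in\Sigma_{2^l-1}$ with $\|x-z_l\|\le\rho_l$, and put $v_l=z_{l+1}-z_l$. Then $v_l\in\Sigma_{2^{l+2}}$, $\|v_l\|\lesssim\rho_l$, and $x=z_k+\sum_{j\ge0}v_{k+j}$ for each $k\ge0$.

Fix $k$ and let $n_j=\lfloor2^k(j+1)^{-2}\rfloor+1$. Discard the support of $z_k$ and, for each $j$, the indices of the $n_j-1$ largest coefficients of $v_{k+j}$. Fewer than $2^{k+2}$ indices are discarded, so
$$
x^*(2^{k+2})\le\sum_{j\ge0}v_{k+j}^*(n_j).
$$
As $2^{k+2}\le4(j+1)^2n_j$ and $n_j\le2^{k+1}$, inequality \eqref{eq:bernstein} with $n=n_j$ and $N=2^{k+j+2}$ yields
$$
w_{k+2}d_{k+2}(x)\lesssim\sum_{j\ge0}(j+1)^{2b+2/p}2^{-\delta j}w_{k+j}\rho_{k+j}.
$$
Since $d_0(x)+d_1(x)\lesssim\|x\|$ and $p\le1$, we obtain (iii) from \eqref{eq:hardy}.
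\end{proof}

\section{From inclusions to coefficient estimates.}\label{sec:estimates}

Here we show that an inclusion between classes forces a lower Lorentz estimate. To treat several inclusions at once, we let $f$ stand for either $\sigma$ or $\gamma$, and $e$ for either $\gamma$ or $\vartheta^\tau$. If $e=\gamma$, we take $\tau=1$. We write $\|x\|_f=\|x\|+\|(f_m(x))\|_{w,q}$, and consider the condition
\begin{equation}\label{eq:inclusion}
\|u\|_f<\infty\ \text{ and }\ \|v\|_f<\infty\quad\Longrightarrow\quad\|(e_m(u+v))\|_{w,q}<\infty.
\end{equation}
The greedy functionals need not be quasi-norms, so the closed graph theorem does not apply to them. A gliding hump argument takes its place.

\begin{lemma}\label{lem:hump}
If \eqref{eq:inclusion} holds, there are $n_0\in\N$ and $C>0$ such that
\begin{equation}\label{eq:uniform}
\|(e_m(u+v))\|_{w,q}\le C(\|u\|_f+\|v\|_f)
\end{equation}
for all disjointly supported $u,v\in\Sigma(\N_{>n_0})$.
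\end{lemma}

\begin{proof}
Suppose not. We construct recursively pairs of disjointly supported vectors $u_j,v_j\in\Sigma$. Write $y_j=u_j+v_j$, $S_j=\supp(y_1+\dots+y_j)$, $s_j=|S_j|$ and $R_j=\mathrm{Id}-P_{S_j}$, with $S_0=\emptyset$. At step $j$, choose $0<\epsilon_j\le2^{-j}(1+s_{j-1})^{-b}$ such that
\begin{equation}\label{eq:small}
\epsilon_j\sup_l\|x_l'\|<\tau|x_i'(y_1+\dots+y_{j-1})|\qquad\text{for all }i\in S_{j-1}.
\end{equation}
By our assumption and homogeneity, there are disjointly supported $u_j,v_j\in\Sigma$, with supports to the right of $S_{j-1}$, such that
\begin{equation}\label{eq:bad}
\|u_j\|_f+\|v_j\|_f\le\epsilon_j,\qquad \|(e_m(y_j))\|_{w,q}\ge j\|R_{j-1}\|(1+s_{j-1})^{1/q}.
\end{equation}
Put $u=\sum_ju_j$, $v=\sum_jv_j$, $y=u+v$ and $T_j=(\sum_{l>j}(\|u_l\|^p+\|v_l\|^p))^{1/p}$. The choice of the $\epsilon_l$ gives $w(s_j)T_j\lesssim2^{-j}$.

We first check that $\|u\|_f<\infty$. Let $r_j=|\supp(u_1+\dots+u_j)|\le s_j$, with $r_0=0$. For $1\le m\le r_j-r_{j-1}$ we have
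$$
f_{r_{j-1}+m}(u)^p\le f_m(u_j)^p+T_j^p.
$$
This is clear for $f=\sigma$. For $f=\gamma$ it holds because, by \eqref{eq:small}, a greedy set for $u$ of cardinality $r_{j-1}+m$ is the union of $\supp(u_1+\dots+u_{j-1})$ and a greedy set for $u_j$. Moreover, $w(r_{j-1}+m)\lesssim(1+s_{j-1})^bw(m)$. So the indices in $(r_{j-1},r_j]$ contribute to $\|(f_m(u))\|_{w,q}$ at most a constant times
$$
(1+s_{j-1})^b\epsilon_j+w(s_j)T_j\lesssim2^{-j}.
$$
Thus $\|u\|_f<\infty$, and in the same way $\|v\|_f<\infty$. By \eqref{eq:inclusion}, $\|(e_m(y))\|_{w,q}<\infty$.

Now let $1\le m\le s_j-s_{j-1}$. By \eqref{eq:small}, a $\tau$-greedy set for $y$ that is not contained in $S_l$ must contain $S_l$. It follows that the $\tau$-greedy sets for $y$ of cardinality $s_{j-1}+m$ are exactly the sets $S_{j-1}\cup W$, where $W\subseteq\supp(y_j)$ is a $\tau$-greedy set for $y_j$ of cardinality $m$. If $z\in\Sigma(S_{j-1}\cup W)$, then
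$$
y_j-P_W(z)=R_{j-1}(y-z)-\sum_{l>j}y_l.
$$
We use this with arbitrary $z$ if $e=\vartheta^\tau$, and with $z=P_{S_{j-1}\cup W}(y)$ if $e=\gamma$. In both cases,
$$
e_m(y_j)^p\le\|R_{j-1}\|^pe_{s_{j-1}+m}(y)^p+T_j^p.
$$
For larger $m$ we have $e_m(y_j)=0$. Since $1/m\le(1+s_{j-1})/(s_{j-1}+m)$, we conclude that
$$
\|(e_m(y_j))\|_{w,q}\lesssim\|R_{j-1}\|(1+s_{j-1})^{1/q}\|(e_m(y))\|_{w,q}+1.
$$
This contradicts \eqref{eq:bad} for large $j$.
\end{proof}

Next we need to know that a block of coordinates left untouched by the algorithm contributes to the error. For the thresholding algorithm, changing the sign of the block is enough. For the Chebyshev algorithm we place the blocks far to the right, as was done for Schauder bases in \cite{DKK} and \cite{B19}. The following notion describes what is required.

\begin{definition}\label{def:sep}
An infinite set $I\subseteq\N$ is \emph{separating} if $(x_i)_{i\in I}$ is a Schauder basic sequence and there is $M\ge1$ with this property: each nonempty finite set $E\subseteq\N$ admits $n_E\ge\max E$ such that $\|u\|\le M\|u+z\|$ for all $u\in\Sigma(E)$ and $z\in\Sigma(I_{>n_E})$.
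\end{definition}

For a Schauder basis, $\N$ is separating. Berasategui and Lassalle proved that Markushevich bases of Banach spaces have what they call the finite dimensional separation property. We use the following particular case of their result.

\begin{theorem}[{\cite[Definition 3.1 and Proposition 3.11]{BL}}]\label{thm:BL}
Every basis of a Banach space has a separating set.
\end{theorem}

In the rest of this section, if $e=\vartheta^\tau$ we assume that there is a separating set $I$, and we fix one. If $e=\gamma$ we assume nothing, and we put $I=\N$ and $n_E=\max E$.

\begin{lemma}\label{lem:hidden}
Let $E\subseteq\N$ be finite and nonempty, let $E_1<\dots<E_s$ be finite subsets of $I_{>n_E}$, and let $u_0\in\Sigma(E)$ and $u_k\in\Sigma(E_k)$ for $1\le k\le s$. Put $y=\sum_{k=0}^su_k$ and
$$
h_m=\max\{\|u_k\|\colon 0\le k\le s,\ \|u_k\|_\infty<\tau y^*(m)\},
$$
where $\max\emptyset=0$. Then there is $\omega\in\{-1,1\}^{s+1}$ such that $y_\omega=\sum_{k=0}^s\omega_ku_k$ satisfies
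$$
\|(h_m)\|_{w,q}\lesssim\|(e_m(y_\omega))\|_{w,q}.
$$
The constant does not depend on $s$, on the sets or on the vectors.
\end{lemma}

\begin{proof}
It suffices to show that, for each $m$, we have $h_m\lesssim e_m(y_\omega)$ for at least half of the choices of $\omega$. The conclusion then follows at once if $q=\infty$, and by averaging $q$-th powers over $\omega$ if $q<\infty$.

Fix $k$ and $m$ with $\|u_k\|_\infty<\tau y^*(m)$. The vectors $y_\omega$ have the same $\tau$-greedy sets as $y$. Let $W$ be one of them, with $|W|=m$. Either $W$ carries $m$ largest coefficients of $y$ or it misses one of them, and in both cases $|x_i'(y)|\ge\tau y^*(m)$ for $i\in W$. Hence $W\subseteq\supp(y)\setminus\supp(u_k)$.

Suppose that $e=\gamma$. If $\omega$ and $\omega'$ differ only at $k$, then $y_\omega-P_W(y_\omega)$ and $y_{\omega'}-P_W(y_{\omega'})$ differ by $\pm2u_k$. So one of these two vectors has quasi-norm at least $2^{1-1/p}\|u_k\|$.

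Suppose that $e=\vartheta^\tau$, and let $z\in\Sigma(W)$. Then $y_\omega-z=\sum_{l=0}^s\tilde u_l$, where $\supp(\tilde u_l)\subseteq\supp(u_l)$ and $\tilde u_k=\pm u_k$. By Definition~\ref{def:sep}, $\|\tilde u_0\|\le M\|y_\omega-z\|$, and hence $\|\sum_{l\ge1}\tilde u_l\|\lesssim\|y_\omega-z\|$. As $(x_i)_{i\in I}$ is basic, $\|\tilde u_l\|\lesssim\|y_\omega-z\|$ for every $l$. Thus $\|u_k\|\lesssim\vartheta^\tau_m(y_\omega)$ for every $\omega$.
\end{proof}

The first step of the next proof uses a vector with two blocks of very different sizes, as in \cite[Section 7]{GHN} and \cite{W}. In the second step we attach to an arbitrary $x$ a compressed copy of its rearrangement. The copy is much cheaper to approximate than $x$, but the algorithm does not reach it until it has dealt with the corresponding part of $x$.

\begin{proposition}\label{prop:core}
If \eqref{eq:inclusion} holds, there is $n_0\in\N$ such that $\|x\|_\LL\lesssim\|x\|_f$ for all $x\in\Sigma(\N_{>n_0})$.
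\end{proposition}

\begin{proof}
Take $n_0$ from Lemma~\ref{lem:hump}, and note that $\|\cdot\|_f\le\|\cdot\|_\G$. Let $\psi_l$ be the fundamental function of $(x_i)_{i\in I_{>l}}$, and let $\psi(n)=\inf_l\psi_l(n)=\lim_l\psi_l(n)$. Then $\psi(n)\ge\inf_i\|x_i\|>0$ and $\psi(Kn)\le K^{1/p}\psi(n)$.

\emph{Step 1: $\varphi\lesssim\psi$.} Fix $n$. Removing $n_0$ vectors from the basis changes the fundamental function by at most a constant factor. So there is $u\in\Sigma_n$ such that $E=\supp(u)\subseteq\N_{>n_0}$, $\|u\|_\infty\le1$ and $\varphi(n)\lesssim\|u\|$. For a parameter $K\in\N$, choose $l\ge n_E$ with $\psi_l(Kn)\le2\psi(Kn)$, and a set $D\subseteq I_{>l}$ with $|D|=Kn$. Put $v=2\tau^{-1}\sum_{i\in D}x_i$. By \eqref{eq:dyadic},
$$
\|u\|_f\lesssim w(n)\varphi(n),\qquad\|v\|_f\lesssim w(Kn)\psi(Kn).
$$
For $m\le Kn$ we have $\|u\|_\infty<\tau(u+v)^*(m)$. Hence Lemma~\ref{lem:hidden} and \eqref{eq:uniform} give
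$$
w(Kn)\varphi(n)\le C_1\big(w(n)\varphi(n)+w(Kn)\psi(Kn)\big),
$$
with $C_1$ independent of $n$ and $K$. By \eqref{eq:weight} we can fix $K$ so that $w(Kn)\ge2C_1w(n)$ for all $n$. Then $\varphi(n)\le2C_1K^{1/p}\psi(n)$.

\emph{Step 2.} Let $0\ne x\in\Sigma(\N_{>n_0})$, let $E=\supp(x)$, and choose $s$ with $2^s>|E|$. By Step 1, there are $v_0,\dots,v_s$ with successive supports in $I_{>n_E}$ such that
$$
v_k\in\Sigma_{2^k},\qquad\|v_k\|_\infty\le1,\qquad\varphi(2^k)\lesssim\|v_k\|.
$$
For a parameter $\kappa\in\N$, set
$$
t_k=\frac\tau2\,x^*(2^{k+\kappa}),\qquad Q=\|(w_k\varphi(2^k)t_k)_{k\ge0}\|_{\ell_q}.
$$
Since $t_k=0$ for $k\ge s$, $Q$ is finite.

Let $z=\sum_{k=0}^s\pm t_kv_k$, with any choice of signs. The vectors $v_0,\dots,v_{k-1}$ have fewer than $2^k$ nonzero coefficients in all, so $z^*(2^k)\le t_k$. By Lemma~\ref{lem:jackson}, $\|z\|_f\lesssim Q$.

If $t_k>0$ and $2^{k+\kappa-1}<m\le2^{k+\kappa}$, then
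$$
\|t_kv_k\|_\infty<\tau x^*(m)\le\tau(x+z)^*(m).
$$
So when Lemma~\ref{lem:hidden} is applied to $x,t_0v_0,\dots,t_sv_s$, we have $h_m\ge t_k\|v_k\|$ for these $m$. Consequently
$$
2^{a\kappa}Q\lesssim\|(w_{k+\kappa}\varphi(2^k)t_k)_{k\ge0}\|_{\ell_q}\lesssim\|(h_m)\|_{w,q}.
$$
That lemma and \eqref{eq:uniform} now give
$$
2^{a\kappa}Q\le C_2(\|x\|_f+Q),
$$
with $C_2$ independent of $x$ and $\kappa$. Fix $\kappa$ so that $2^{a\kappa}\ge2C_2$. Then $Q\le\|x\|_f$. Since $w$ and $\varphi$ are doubling, $\|(w_kd_k(x))_{k\ge\kappa}\|_{\ell_q}\lesssim Q$. Each of the $\kappa$ remaining terms of $\|x\|_\LL$ is at most a constant times $\|x\|$, and the proof is complete.
\end{proof}

\section{Equality of greedy classes and approximation spaces.}\label{sec:main}

The criteria in \cite{W} and \cite{BCH} start from an inequality between functionals, and they assume that the basis is unconditional or quasi-greedy. The results of the previous two sections allow us to drop both assumptions.

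\begin{theorem}\label{thm:main}
Let $(x_i)_i$ be a basis of a quasi-Banach space $X$, let $w$ be a weight and let $0<q\le\infty$. The following conditions are equivalent.
\begin{enumerate}[\upshape (i)]
\item $\G^w_q=\A^w_q$ as sets.
\item $\A^w_q=\LL^w_q$ as sets.
\item For each $0<\tau\le1$, the five functionals in \eqref{eq:chain} are equivalent on $X$.
\item $(x_i)_i$ satisfies the $w$-Bernstein inequality.
\end{enumerate}
If $X$ is a Banach space, or if $(x_i)_i$ is a Schauder basis, they are also equivalent to
\begin{enumerate}[label={\upshape(\roman*)},start=5]
\item $\CG^w_q(\tau)=\A^w_q$ as sets for some $0<\tau\le1$.
\end{enumerate}
In particular, the validity of \textup{(i)} does not depend on $q$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:bernstein} and \eqref{eq:chain}, we have (iv)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i)$\Rightarrow$(v). Since $\A^w_q$ is a linear space, (i) gives \eqref{eq:inclusion} with $f=\sigma$ and $e=\gamma$. Propositions~\ref{prop:core} and~\ref{prop:bernstein} then yield (iv).

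Under either of the additional hypotheses there is a separating set, by Theorem~\ref{thm:BL} and the comment before it. So the same argument with $e=\vartheta^\tau$ shows that (v) implies (iv).
\end{proof}

Thus, in a Banach space, if some choice of weak Chebyshev approximants attains the prescribed rate for each element of $\A^w_q$, then so does every choice of weak thresholding approximants. Note also that the case $n=N$ of \eqref{eq:bernstein} shows that a basis satisfying (i) is superdemocratic.

\begin{remark}
Some additional hypothesis is needed for (v). Bern\'a \cite{B26} constructed a basis of a nonlocally convex space for which $\vartheta^1_m(x)\lesssim\sigma_m(x)$, so (v) holds for all $w$ and $q$. In that space, a sum of $m\ge2$ basis vectors has quasi-norm of order $m\log m$, whereas the difference of two disjoint such sums has quasi-norm of order $m$. The basis is not superdemocratic, so (i) fails.
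\end{remark}

A basis is \emph{truncation quasi-greedy} if $x^*(m)\|\sum_{i\in W}\operatorname{sgn}(x_i'(x))x_i\|\lesssim\|x\|$ whenever $W$ is a greedy set for $x$ of cardinality $m$. Quasi-greedy bases, which are those with $\gamma_m(x)\lesssim\|x\|$, have this property \cite{AABW}. Recall also that the greedy bases are the unconditional superdemocratic ones, and the almost greedy bases are the quasi-greedy superdemocratic ones (see \cite{KT}, \cite{DKKT} and, for quasi-Banach spaces, \cite{AABW}). The following corollary should be compared with \cite{BBG}. Its last assertion answers the problem of \cite{GHN} in its original form, with equality of sets.

\begin{corollary}\label{cor:tqg}
A truncation quasi-greedy basis satisfies $\G^w_q=\A^w_q$ if and only if it is superdemocratic. In particular, a quasi-greedy basis satisfies this equality if and only if it is almost greedy, and an unconditional basis does so if and only if it is greedy.
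\end{corollary}

\begin{proof}
We have seen that superdemocracy is necessary. If the basis is superdemocratic and truncation quasi-greedy, then
\begin{equation}\label{eq:squeeze}
\varphi(n)y^*(n)\lesssim\|y\|,\qquad y\in X,\ n\in\N.
\end{equation}
By \eqref{eq:weight}, this gives \eqref{eq:bernstein} with $\delta=a$.
\end{proof}

For power weights, Theorem~\ref{thm:main} can be expressed through a single number.

\begin{definition}
For $r\in\N$, let
$$
B(r)=\sup\{\varphi(n)y^*(n)\colon n\in\N,\ y\in\Sigma_{rn},\ \|y\|\le1\}\in(0,\infty].
$$
The \emph{critical exponent} of the basis is $\alpha_c=\inf\{\beta>0\colon\sup_rr^{-\beta}B(r)<\infty\}$, where $\inf\emptyset=\infty$.
\end{definition}

\begin{corollary}\label{cor:critical}
Let $0<\alpha<\infty$ and $0<q\le\infty$. Then $\G^\alpha_q=\A^\alpha_q$ if and only if $\alpha>\alpha_c$. Moreover, $\alpha_c$ is finite if and only if $B(2)$ is finite, and $\alpha_c\le p^{-1}\log_2(1+B(2)^p)$.
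\end{corollary}

\begin{proof}
For $w(m)=m^\alpha$, inequality \eqref{eq:bernstein} says that $B(r)\lesssim r^{\alpha-\delta}$ for some $0<\delta<\alpha$. This proves the first assertion. If $B(2)=\infty$, then $\alpha_c=\infty$ by definition.

Suppose that $B(2)<\infty$, and take $y\in\Sigma_{2^sn}$ with $s\ge1$. Set $c_k=\varphi(2^kn)y^*(2^kn)$ and $T_k=\|y\|^p+\sum_{j=k}^{s-1}c_j^p$ for $0\le k\le s$. Since $\|G_{2^{j+1}n}(y)-G_{2^jn}(y)\|\le c_j$, for $k<s$ we have
$$
c_k^p\le B(2)^p\|G_{2^{k+1}n}(y)\|^p\le B(2)^pT_{k+1}.
$$
Hence $T_k\le(1+B(2)^p)T_{k+1}$, and $c_0^p\le T_0\le(1+B(2)^p)^s\|y\|^p$. So $B(2^s)\le(1+B(2)^p)^{s/p}$, and the bound follows because $B$ is nondecreasing.
\end{proof}

By Corollary~\ref{cor:tqg}, the critical exponent of a truncation quasi-greedy basis is either $0$ or $\infty$. For general bases every value occurs.

\begin{example}\label{ex:l1}
The space $\ell_1$ has seminormalized Schauder bases of each of the following kinds.
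\begin{enumerate}[\upshape (a)]
\item For any given $0<\alpha<\infty$, a basis with $\alpha_c=\alpha$.
\item A basis with $\alpha_c=0$ that fails \eqref{eq:squeeze}. It satisfies $\G^w_q=\A^w_q$ for all $w$ and $q$, but it is not truncation quasi-greedy.
\item A superdemocratic basis with $B(1)=\infty$. It has $\alpha_c=\infty$, and $\G^w_q\ne\A^w_q$ for all $w$ and $q$.
\end{enumerate}
\end{example}

\begin{proof}
We use one construction for the three cases. For each $r\ge2$, let $L_r\in\N$ and $u_{r,1},\dots,u_{r,r}\in(0,1]$ be given, with $u_{r,1}=1$ and $U=\sup_r\sum_ju_{r,j}<\infty$. Order lexicographically the triples $(r,c,j)$ with $r\ge2$, $1\le c\le L_r$ and $1\le j\le r$. The triples with fixed $r$ and $c$ form a \emph{cell}. For a finitely supported scalar family $y=(y_{r,c,j})$, put $t_{r,c}=y_{r,c,1}$, $t_{r,L_r+1}=0$, and
$$
\|y\|=\sum_{r\ge2}\sum_{c=1}^{L_r}\Big(|t_{r,c}-t_{r,c+1}|+\sum_{j=2}^r|y_{r,c,j}-t_{r,c}u_{r,j}|\Big).
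$$
For each $r$, the $rL_r$ linear forms in this expression are linearly independent. Hence the completion is isometric to $\ell_1$.

The unit vectors have norms between $1$ and $1+U$. Moreover, $|t_{r,c}|\le\|y\|$ and $|y_{r,c,j}|\le2\|y\|$. If we cut $y$ after the coordinate $(r,c,j)$, the terms of earlier cells do not change, those of later cells vanish, and the modified terms of the cell $(r,c)$ add up to at most $U|t_{r,c}|$. So the unit vectors form a seminormalized Schauder basis. Those with $j\ge2$ are isometrically equivalent to the canonical basis of $\ell_1$, and thus $n\le\varphi(n)\le(1+U)n$.

Let $z_r$ have coordinate $u_{r,j}$ at $(r,c,j)$ for all $c$ and $j$, and zero elsewhere. Then $\|z_r\|=1$, $z_r\in\Sigma_{rL_r}$ and $z_r^*(L_r)=1$. Therefore
\begin{equation}\label{eq:lowerB}
B(r)\ge L_r.
\end{equation}

For (a) and (b), take $u_{r,j}=u_j$ and $L_r=\lceil1/(ru_r)\rceil$, where
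$$
u_j=j^{-1-\alpha}\ \text{ in case (a)},\qquad u_j=j^{-1}(1+\log j)^{-2}\ \text{ in case (b)}.
$$
Let $\beta=\alpha$ in case (a), and let $\beta>0$ be arbitrary in case (b). With constants that may depend on $\beta$, we have $(j/J)^{1+\beta}u_j\lesssim u_J$ for $j\le J$. We claim that $B(r)\lesssim r^\beta$.

Let $y\in\Sigma_N$ and $n\le N$ satisfy $y^*(n)=1$. To a cell with entries $y_1,\dots,y_r$ and $t=y_1$, assign the number
$$
\nu=ru_r|t|+\sum_{j=1}^r|y_j-tu_j|.
$$
We have $L_rru_r\le2$ and $|t_{r,c}|\le\sum_{c'}|t_{r,c'}-t_{r,c'+1}|$, so these numbers add up to at most $2\|y\|$. Suppose that the cell has $N'$ nonzero entries, of which $n'\ge1$ have modulus at least one. We show that
\begin{equation}\label{eq:cell}
(n')^{1+\beta}\lesssim\nu\,(N')^\beta.
\end{equation}
Let $h=\lceil n'/2\rceil$. At least $n'/2$ of the entries of modulus at least one have index $j\ge h$. If $|t|u_h\le1/2$, this gives $\nu\ge n'/4$, and \eqref{eq:cell} follows. If $|t|u_h>1/2$, put $J=\min\{2N',r\}\ge h$. Either $J=r$, or at least $N'$ of the first $J$ entries vanish. In both cases
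$$
\nu\ge N'|t|u_J\gtrsim N'(h/J)^{1+\beta},
$$
and \eqref{eq:cell} follows again.

Adding over the cells and using H\"older's inequality, we get $n\lesssim\|y\|^{1/(1+\beta)}N^{\beta/(1+\beta)}$. That is, $\varphi(n)y^*(n)\lesssim(N/n)^\beta\|y\|$, which proves the claim.

In case (a), \eqref{eq:lowerB} gives $B(r)\ge r^\alpha$ for $r\ge2$, so $\alpha_c=\alpha$. In case (b), the claim gives $\alpha_c=0$, and taking $\beta<a$ we obtain \eqref{eq:bernstein} for any weight. On the other hand, $B(r)\ge(1+\log r)^2$ for $r\ge2$, so \eqref{eq:squeeze} fails. As the basis is superdemocratic, it cannot be truncation quasi-greedy.

For (c), take $L_r=r$ and $u_{r,j}=1/r$ for $j\ge2$. Then $z_r\in\Sigma_{r^2}$ and $z_r^*(r^2)=1/r$, so $B(1)\ge r$ for all $r$. Hence \eqref{eq:bernstein} fails for every weight. Now let $y$ have entries of modulus $0$ or $1$, and consider a cell with $N'$ nonzero entries. If its first entry is zero, the cell contributes at least $N'$ to $\|y\|$. Otherwise, each $j\ge2$ contributes at least $1/r$, and at least $1/2$ if the $j$-th entry is not zero. The cell then contributes at least $\max\{1,N'-1\}/2\ge N'/4$. Thus $\|y\|\ge|\supp(y)|/4$, and the basis is superdemocratic.
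\end{proof}

\section{Linear greedy classes.}\label{sec:linear}

The greedy classes shown to be nonlinear in \cite[Section 7]{GHN} come from particular nondemocratic bases. We now determine all bases whose greedy classes are linear. For a finite family $(t_m)_{m\in J}$ of nonnegative numbers, its \emph{$q$-mean} is $(|J|^{-1}\sum_{m\in J}t_m^q)^{1/q}$, or its maximum if $q=\infty$.

\begin{definition}
The basis is \emph{superdemocratic in $q$-mean} if there is $C>0$ with the following property. For all $n$, all distinct indices $i_1,\dots,i_n$ and all scalars $\varepsilon_1,\dots,\varepsilon_n$ of modulus one, the $q$-mean of
$$
\Big(\big\|\sum_{j=1}^m\varepsilon_jx_{i_j}\big\|\Big)_{1\le m\le n}
$$
is at least $C^{-1}\varphi(n)$.
\end{definition}

A superdemocratic basis has this property, as one sees from the terms with $m\ge n/2$. For a Schauder basis the converse holds: if the indices are increasing, each of the $n$ sums is bounded by a constant times the last one.

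\begin{theorem}\label{thm:linear}
Let $(x_i)_i$ be a basis of a quasi-Banach space, let $w$ be a weight and let $0<q\le\infty$. The following conditions are equivalent.
\begin{enumerate}[\upshape (i)]
\item $\G^w_q$ is a linear space.
\item $(x_i)_i$ is superdemocratic in $q$-mean.
\item $\G^w_q=\LL^w_q$ as sets.
\end{enumerate}
In particular, the greedy classes of a Schauder basis are all linear if the basis is superdemocratic, and none of them is linear otherwise.
\end{theorem}

\begin{proof}
It is clear that (iii) implies (i). If (i) holds, so does \eqref{eq:inclusion} with $e=f=\gamma$. By Proposition~\ref{prop:core}, there is $n_0$ such that $\|y\|_\LL\lesssim\|y\|_\G$ on $\Sigma(\N_{>n_0})$.

To prove (ii), write $z_m=\sum_{j\le m}\varepsilon_jx_{i_j}$. Replacing the indices $i_j\le n_0$ by new ones changes each $z_m$ by a vector of bounded quasi-norm. Since $1\lesssim\|z_m\|$ both before and after this change, we may assume that all $i_j>n_0$. Apply the above inequality to $y=\sum_{j\le n}(1+j\xi)\varepsilon_jx_{i_j}$ with $\xi>0$, and let $\xi\to0$. We get
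$$
w(n)\varphi(n)\lesssim\|z_n\|+\|(\|z_{n-1}\|,\dots,\|z_1\|,0,0,\dots)\|_{w,q}.
$$
Let $\mu$ be the $q$-mean of $(\|z_m\|)_{m\le n}$, and let $K\le n$ be a positive integer. We bound $\|z_n\|$ and the first $\lfloor n/K\rfloor$ entries of the last sequence by $\varphi(n)$. By \eqref{eq:weight} and \eqref{eq:dyadic},
$$
w(n)\varphi(n)\lesssim K^{-a}w(n)\varphi(n)+K^{1/q}w(n)\mu.
$$
Fixing $K$ large enough, we obtain $\varphi(n)\lesssim\mu$ for $n\ge K$. For $n<K$ this is trivial, so (ii) holds.

Finally, assume (ii). By Lemma~\ref{lem:jackson}, it is enough to show that each $x\in\G^w_q$ with infinite support belongs to $\LL^w_q$. Let $\eta>0$, and suppose that $x^*$ takes values in $[t,(1+\eta)t]$ on an interval $J$ of $2h$ integers. Let $\mu_J$ be the $q$-mean of $(\gamma_m(x))_{m\in J}$, and let $l$ minimize $\gamma_l(x)$ over the second half of $J$. Let $i_j$ be the index in position $l+1-j$ of the enumeration of $\supp(x)$, and let $\varepsilon_j$ be the sign of the corresponding coefficient. For $1\le m\le h$, comparison with $G_l(x)-G_{l-m}(x)$ gives
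$$
\Big\|t\sum_{j=1}^m\varepsilon_jx_{i_j}\Big\|^p\le\gamma_{l-m}(x)^p+\gamma_l(x)^p+(\eta t\varphi(h))^p.
$$
Here $l-m\in J$ and $\gamma_l(x)\le2^{1/q}\mu_J$. Taking $q$-means and using (ii), we find that $t\varphi(h)\lesssim\mu_J+\eta t\varphi(h)$. So we can fix $\eta$, independently of $x$, $t$ and $J$, in such a way that
\begin{equation}\label{eq:flat}
t\varphi(h)\lesssim\mu_J.
\end{equation}

Choose $\Lambda>1$ with $w_{k+1}\varphi(2^{k+1})\le(\Lambda/2)w_k\varphi(2^k)$ for all $k$, and $M\in\N$ with $(1+\eta)^M\ge\Lambda$. Put $J_k=[2^k,2^{k+1})\cap\N$ and
$$
c_k=w_kd_k(x),\qquad g_k=\|(\gamma_m(x)\mathbf 1_{J_k}(m))\|_{w,q}.
$$
Then $(g_k)_k\in\ell_q$. Let $2^k\ge2M$. If $x^*(2^{k+1})\le x^*(2^k)/\Lambda$, then $c_{k+1}\le c_k/2$. Otherwise, $J_k$ is the union of at most $M$ intervals, on each of which $x^*$ varies by a factor of at most $1+\eta$. One of them contains an interval $J$ of $2h$ integers, where $h=\lfloor2^k/(2M)\rfloor\approx2^k$. Then \eqref{eq:flat} applies with $t\ge x^*(2^{k+1})$, and $c_{k+1}\lesssim w_k\mu_J\lesssim g_k$.

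We have shown that $c_{k+1}\le\max\{c_k/2,Cg_k\}$ for some $C$ and all large $k$. By iteration, $(c_k)_k\in\ell_q$, that is, $x\in\LL^w_q$.
\end{proof}

\begin{remark}
The two properties we have characterized are different. For the basis of Example~\ref{ex:l1}(c), every greedy class is a linear space, and it is properly contained in the corresponding approximation space.
\end{remark}

\end{document}
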